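# Smooth families plus an odd cycle: shorter cycles, the sharp error term, and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen, Keevash, Sudakov and Verstraëte proved that if $\mathcal F$ is an $(\alpha,\beta)$-smooth family of bipartite graphs and $k$ is a large odd integer, then $\mathrm{ex}(n,\mathcal F\cup\{C_k\})$ is asymptotic to the Zarankiewicz number $z(n,\mathcal F)$. Jiang, Longbrake and Ma bounded the difference by $O(n^\beta)$. We prove the theorem for shorter cycles, improve the error to $O(n^{\alpha(1+\beta-\alpha)})$, and show that this error is best possible for all $1<\beta<\alpha<2$. In particular, the extremal graphs need not be bipartite. We also disprove, in its stated generality, the Erdős–Simonovits conjecture that motivated the theorem.

## 1. Introduction

Let $z(n,\mathcal F)$ be the maximum number of edges in a bipartite $\mathcal F$-free graph on $n$ vertices, and let $z(m,n,\mathcal F)$ be the maximum when the parts have sizes $m$ and $n$. For odd $k$, put $\mathcal C_k=\{C_3,C_5,\dots,C_k\}$. Erdős and Simonovits [3] made the following conjecture; see also [1, 6, 7].

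**Conjecture.** For every finite family $\mathcal F$ there is an odd $k$ with $\mathrm{ex}(n,\mathcal F\cup\mathcal C_k)\sim z(n,\mathcal F)$.

Fix $1\le\beta<\alpha<2$ and $\rho>0$. A family $\mathcal F$ of bipartite graphs, not necessarily finite, is *$(\alpha,\beta)$-smooth* if $z(m,n,\mathcal F)=\rho mn^{\alpha-1}+O(n^\beta)$ for all $m\le n$. In that case $z(n,\mathcal F)=\rho(n/2)^\alpha+O(n^\beta)$.

### Previous results

The conjecture was proved for $\{C_4\}$ in [3], and for $\{C_4,\dots,C_{2j}\}$ with $j\in\{2,3,5\}$ by Keevash, Sudakov and Verstraëte [7]. For smooth families, the best results I know of are the following.

* Allen, Keevash, Sudakov and Verstraëte [1] proved that, for odd $k\ge2\ell_0+5$, extremal $\mathcal F\cup\{C_k\}$-free graphs become bipartite after deleting $o(n^\alpha)$ edges. Here
$$\ell_0=\Big\lfloor\frac1{\alpha-1}\Big\rfloor\ \ (\beta=1),\qquad \ell_0=\Big\lfloor\log_\beta\frac{(2\beta-\beta^2)(\alpha-1)}{\alpha-\beta}\Big\rfloor\ \ (\beta>1).$$
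A separate argument gave $k\ge5$ for $K_{2,t}$ and $K_{3,3}$. They asked whether the extremal graphs are exactly bipartite for large $n$.
* Jiang, Longbrake and Ma [6] proved that, for sufficiently large odd $k$, it suffices to delete $O(n^{1+\beta-\alpha})$ vertices, which meet $O(n^\beta)$ edges. Hence $\mathrm{ex}(n,\mathcal F\cup\{C_k\})=z(n,\mathcal F)+O(n^\beta)$.

### New results

Our main theorem uses only the upper bound in the definition of smoothness:
$$z(m,n,\mathcal F)\le\rho mn^{\alpha-1}+\kappa n^\beta\qquad\text{for all }m\le n,\tag{U}$$
where $\kappa>0$ is a constant. Define
$$\ell=\Big\lceil\frac1{\alpha-1}\Big\rceil\ \ (\beta=1),\qquad \ell=1+\left\lceil\frac{\log\frac{\alpha-1}{\alpha-\beta}}{\log\frac{1+\beta-\alpha}{2-\alpha}}\right\rceil\ \ (\beta>1).$$

**Theorem 1.** Let $\mathcal F$ satisfy (U), let $k$ be a fixed odd integer, and let $G$ be an $\mathcal F\cup\{C_k\}$-free graph on $n$ vertices.

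**(a)** If $k\ge2\ell+1$, then $e(G)\le(\rho+o(1))(n/2)^\alpha$. If also $e(G)\ge(\rho-o(1))(n/2)^\alpha$, then $G$ can be made bipartite by deleting $o(n^\alpha)$ edges.

**(b)** If $k\ge2\ell+3$ and $e(G)\ge\rho(n/2)^\alpha-\Delta$, where $\Delta\ge n^\beta$, then there is a set $W$ of $O(\Delta/n^{\alpha-1})$ vertices such that deleting the edges with *both* ends in $W$ makes $G$ bipartite. There are $O((\Delta/n^{\alpha-1})^\alpha)$ such edges.

Taking $\Delta=\Theta(n^\beta)$ in (b) gives the following.

**Corollary 2.** Let $\mathcal F$ be $(\alpha,\beta)$-smooth and let $k$ be odd. If $k\ge2\ell+1$, then $\mathrm{ex}(n,\mathcal F\cup\{C_k\})\sim z(n,\mathcal F)$. If $k\ge2\ell+3$, then
$$\mathrm{ex}(n,\mathcal F\cup\{C_k\})=z(n,\mathcal F)+O\big(n^{\alpha(1+\beta-\alpha)}\big).$$

This improves both earlier theorems for every $(\alpha,\beta)$.

* **The error term.** The new exponent equals $\beta-(\alpha-1)(\alpha-\beta)$, which is less than $\beta$.
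* **The cycle length.** We always have $\ell\le\ell_0+1$ (see Section 2). So (a) applies to shorter cycles than [1], and (b) covers the whole range $k\geq 2\ell_0+5$. The saving is unbounded as $\beta\to\alpha$. For $(\alpha,\beta)=(1.5,1.49)$, the threshold falls from $23$ to $15$.

The families $\{K_{2,t}\}$ and $\{K_{2,t},B_t\}$, where $B_t$ is the book of $t$ four-cycles, satisfy (U) with $(\alpha,\beta)=(3/2,1)$. The family $\{K_{3,3}\}$ satisfies it with $(5/3,4/3)$. In each case $\rho$ is asymptotically optimal [1, 4] and $\ell=2$, so (a) applies for all odd $k\ge5$. For $\{K_{2,t},B_t\}$, the result of [1] required $k\ge9$. Part (a) fails for $K_{2,3}$ and $k=3$ by a construction in [1], so $2\ell+1$ cannot in general be replaced by $2\ell-1$.

For another example, the prime-gap bound of [2] gives $z(n,C_4)\ge(n/2)^{3/2}-O(n^{1.2625})$; see [8]. With this input, earlier results bound $\mathrm{ex}(n,\{C_4,C_k\})-z(n,C_4)$ by $O(n^{1.2625})$. Part (b) gives $O(n^{1.14375})$ for odd $k\ge7$.

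The error term in Corollary 2 is best possible, however large $k$ is.

**Theorem 3.** For all $1<\beta<\alpha<2$ there is an $(\alpha,\beta)$-smooth family $\mathcal F$ with the following property. For every odd $k\ge3$ there are $c_k>0$ and infinitely many $n$ such that
$$\mathrm{ex}(n,\mathcal F\cup\mathcal C_k)\ge z(n,\mathcal F)+c_kn^{\alpha(1+\beta-\alpha)}.$$

For these $n$, no extremal $\mathcal F\cup\{C_k\}$-free graph is bipartite. Thus the question of [1] has a negative answer for general smooth families.

Finally, without some further hypothesis the conjecture itself is false.

**Theorem 4.** There is a finite family $\mathcal F$ of bipartite graphs such that, for every odd $k$,
$$\liminf_{n\to\infty}\frac{\mathrm{ex}(n,\mathcal F\cup\mathcal C_k)}{z(n,\mathcal F)}>1.$$

The family in Theorem 3 is infinite, and the family in Theorem 4 contains forests. We do not settle the question of [1] for finite smooth families, or the conjecture for finite families containing no forest.

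## 2. Tools

Write $e(S)$ for the number of edges inside $S$, and $e(S,T)$ for the number between disjoint sets $S$ and $T$. Let $N(S)$ be the union of the neighbourhoods of the vertices of $S$. Throughout,
$$a=\alpha-1,\qquad\gamma=1+\beta-\alpha,\qquad r=(1-a)/\gamma.$$
Thus $a+\gamma=\beta$, $0<\gamma<1$ and $0<r\le1$.

Put $b_0=0$ and $b_{i+1}=a+rb_i$. If $\beta=1$, then $b_i=ia$. If $\beta>1$, summing the geometric series shows that $b_i\ge1$ exactly when $r^{i-1}\le(\alpha-\beta)/a$. So $\ell$ is the least $i$ with $b_i\ge1$. Since $a+r\gamma=1$, it is also the least $i$ with $b_{i-1}\ge\gamma$.

For comparison, $\ell_0+1$ is the first index at which the sequence $y_1=a$, $y_{i+1}=(y_i+a)/\beta$ exceeds $1$. Since $a+ry\ge(y+a)/\beta$ on $[0,\gamma]$, we have $y_i\le b_i<1$ for $1\le i<\ell$. Hence $\ell\le\ell_0+1$.

In Sections 2–4, $\mathcal F$ satisfies (U), $G$ is an $\mathcal F\cup\{C_k\}$-free graph on $n$ vertices, and $n$ is large in terms of all fixed parameters.

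There is a constant $\kappa_1$ such that all $S,T\subseteq V(G)$ satisfy
$$e(S)\le\kappa_1|S|^\alpha,\tag{1}$$
$$\sum_{v\in S}|N(v)\cap T|\le\rho|S||T|^a+\kappa|T|^\beta+\kappa_1|S|^\alpha.\tag{2}$$
For (1), apply (U) to a maximum cut of $G[S]$. The sum in (2) equals $2e(S)+e(S,T\setminus S)$. If $|T\setminus S|\ge|S|$, apply (U). Otherwise the sum is at most $2e(S\cup T)$, and $|S\cup T|\le2|S|$.

The next lemma gives faster expansion than the estimates in [1, 6]. The gain comes from applying (U) to a suitable subset of $T$.

**Lemma 5.** For every $\delta>0$ there is $c>0$ with the following property. If $S\neq\emptyset$ and $T$ are disjoint, and every vertex of $S$ has at least $\delta n^a$ neighbours in $T$, then
$$|T|\ge c\min\{n,\ n^a|S|^r\}.$$

*Proof.* Let $s=|S|$ and $t=|T|$.

If $t\le s$, then $\delta n^as\le\rho ts^a+\kappa s^\beta\le\rho st^a+\kappa sn^{\beta-1}$. Since $\beta-1<a$, this gives $t=\Omega(n)$.

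If $s<t\le s^{1/\gamma}$, then $t^\beta\le st^a$. So $\delta n^as\le(\rho+\kappa)st^a$, and again $t=\Omega(n)$.

If $t>s^{1/\gamma}$, put $u=\lceil s^{1/\gamma}\rceil$, so that $s\le u\le t$. Apply (U) to $S$ and the $u$ vertices of $T$ with the most neighbours in $S$. This gives
$$\delta n^as\cdot\frac ut\le\rho su^a+\kappa u^\beta\le(\rho+\kappa)u^\beta.$$
Hence $t=\Omega(n^as^{1-(\beta-1)/\gamma})=\Omega(n^as^r)$. ∎

Suppose that $S_0$ is a single vertex, and that for each $i\geq1$ the set $S_i$ is disjoint from $S_{i-1}$ and contains at least $\delta n^a$ neighbours of every vertex of $S_{i-1}$. By induction, $|S_i|=\Omega(n^{\min\{1,b_i\}})$. In particular,
$$|S_{\ell-1}|=\Omega(n^\gamma),\qquad |S_i|=\Omega(n)\quad\text{for each fixed }i\ge\ell.\tag{3}$$

The next lemma is a variant of a standard fact about breadth-first search levels [7, 10].

**Lemma 6.** Let $X$ be a set of vertices at depth $i$ in a rooted tree contained in $G$. If $2i+1\le k$, then $e(X)\le2k|X|$.

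*Proof.* Otherwise $G[X]$ contains a connected bipartite graph $Q$ of minimum degree at least $k$. The lowest common ancestor of $V(Q)$ lies $h$ levels above $X$, where $1\le h\le i$. Choose a branch below this ancestor that meets $Q$. Colour the vertices of $Q$ in this branch red and the others blue. Both colours occur.

A path in $Q$ of length $L=k-2h$ with differently coloured ends would close to a $C_k$ through the tree. So every path of length $L$ in $Q$ has ends of the same colour.

If $x,x'$ have a common neighbour $y$ in $Q$, greedily choose a path of length $L-1$ from $y$ avoiding $x$ and $x'$. It shows that $x$ and $x'$ have the same colour. By connectivity, each side of $Q$ is monochromatic. Since $L$ is odd, a path of length $L$ joins the two sides, so they have the same colour. This is a contradiction. ∎

We use Scott's sparse regularity lemma [9] in the form stated in [1]. For $\xi>0$ and $\kappa_1$ there is $t_0$ such that every large graph with at most $\kappa_1pn^2$ edges has a partition $V_0,\dots,V_t$ with the following properties:

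* $1/\xi\le t\le t_0$, $|V_0|\le\xi n$, and $|V_1|=\dots=|V_t|=m$.
* All but at most $\xi t^2$ pairs of the clusters $V_1,\dots,V_t$ are *regular*. This means that passing to subsets of size at least $\xi m$ changes the edge density of the pair by at most $\xi p$.

**Lemma 7.** For every $\eta>0$ there is a collection $\mathcal I$ of $O_\eta(1)$ vertex sets, each spanning at most $\eta n^\alpha$ edges, such that every set $X$ with $e(X)\le2kn$ satisfies $|X\setminus I|\le\eta n$ for some $I\in\mathcal I$.

*Proof.* By (1), we may apply the regularity lemma with $p=n^{\alpha-2}$ and a small $\xi$. Let $\mathcal I$ consist of all unions of clusters that contain no regular pair of density at least $2\xi p$.

Given $X$, let $I$ be the union of the clusters $V_i$ with $|X\cap V_i|\ge\xi m$. A regular pair of density at least $2\xi p$ among them would give $e(X)\ge\xi^3pm^2>2kn$. So $I\in\mathcal I$, and $|X\setminus I|\le2\xi n$.

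Now take any $I\in\mathcal I$. Its regular pairs contain at most $\xi n^\alpha$ edges. The clusters themselves contain at most $t\kappa_1m^\alpha\le\kappa_1\xi^an^\alpha$ edges.

Let $T_i$ be the union of the clusters forming an irregular pair with $V_i$. The average of $|T_i|$ is at most $2\xi n$. By (2) and concavity, the irregular pairs contain at most
$$\rho n(2\xi n)^a+t\kappa n^\beta+\kappa_1\xi^an^\alpha$$
edges. Taking $\xi$ small enough finishes the proof. ∎

## 3. Proof of Theorem 1(a)

In a triangle-free graph, a vertex of large degree gives a large independent set. The next lemma is our substitute for this fact.

**Lemma 8.** Let $k\ge2\ell+1$ and fix $0<\varepsilon<1/2$. Suppose that at least $\varepsilon n$ vertices have degree at least $D=\rho(xn)^a$, where $x\ge1/4$. Then some set $I$ satisfies $|I|\ge(1-\varepsilon)xn$ and $e(I)\le\varepsilon n^\alpha$.

*Proof.* Define $\theta>0$ by $1-2\theta=(1-\varepsilon)^a$. Take $\mathcal I$ from Lemma 7, with $\eta\le\varepsilon$ to be chosen below. Call a vertex of degree at least $D$ *good* if it has at least $(1-\theta)D$ neighbours in some member of $\mathcal I$, and *bad* otherwise.

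Suppose that there are at least $\varepsilon n/2$ bad vertices. Split $V(G)$ randomly into two parts. The expected number of edges from bad vertices of the first part to the second part is at least $\varepsilon nD/8$. So $G$ has a bipartite subgraph $H$ of minimum degree at least $\varepsilon D/8\ge\varepsilon\rho n^a/32$, one side of which consists of bad vertices.

Put $S_0=\{v\}$ and $S_i=N_H(S_{i-1})$, choosing $v\in V(H)$ so that $S_{\ell-1}$ lies in that side. By (3) and the pigeonhole principle, there is a set $S$ of $\lceil cn^\gamma\rceil$ bad vertices, all at the same distance $j\le\ell-1$ from $v$ in $H$. The constant $c>0$ does not depend on $\eta$.

Let $T$ be the union of the paths from $v$ to $S$ in a breadth-first search tree of $H$. It has $O(n^\gamma)$ vertices. Extend $T$ by joining each vertex of $X=N_G(S)\setminus V(T)$ to one neighbour in $S$. Then $X$ lies at depth $j+1\le\ell$, so $e(X)\le2kn$ by Lemma 6.

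Consequently, for some $I\in\mathcal I$, the set $R=N_G(S)\setminus I$ has size at most $2\eta n$. Every vertex of $S$ is bad, so it has at least $\theta D$ neighbours in $R$. Apply (2) to $S$ and $R$, and divide by $|S|n^a$. Since $a+\gamma=\beta$, we obtain
$$\theta\rho\,4^{-a}\le\rho(2\eta)^a+\frac\kappa c(2\eta)^\beta+o(1).$$
This is false when $\eta$ is small enough.

Thus at least $\varepsilon n/2$ vertices are good. Since $|\mathcal I|$ is bounded, linearly many of them have at least $(1-\theta)D$ neighbours in the same $I\in\mathcal I$. Apply (2) to $\lceil n/\log n\rceil$ of these vertices and the set $I$. This gives
$$(1-\theta)D\le\rho|I|^a+o(n^a).$$
Hence $|I|^a\ge(1-2\theta)(xn)^a$, as required. ∎

We finish with a degree count in the style of Füredi's proof of Turán stability [5]. Fix a small $\varepsilon>0$ and suppose that $e(G)\ge(\rho-\varepsilon)(n/2)^\alpha$. The implicit constants below do not depend on $\varepsilon$.

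Let $B$ consist of the $\lceil\varepsilon n\rceil$ vertices of largest degree, and write the least degree in $B$ as $\rho(xn)^a$. By (2), the degrees in $B$ sum to $O(\varepsilon)n^\alpha$. Therefore $2e(G)\le(\rho x^a+O(\varepsilon))n^\alpha$, which gives $x\ge1/2-O(\varepsilon)$.

Take $I$ from Lemma 8 and put $J=V(G)\setminus I$. Since $|I|\le n$, we have $x\le2$, and so $|J|\le(1-x+2\varepsilon)n$. It follows that
$$e(G)+e(J)=e(I)+\sum_{v\in J}d(v)\le\big(\rho(1-x)x^a+O(\varepsilon)\big)n^\alpha\le\big(\rho2^{-\alpha}+O(\varepsilon)\big)n^\alpha.$$
The last step holds because $(1-x)x^a$ is decreasing for $x\ge a/\alpha$, and $a/\alpha<1/2$.

This bounds $e(G)$ from above and shows that $e(I)+e(J)=O(\varepsilon)n^\alpha$. Letting $\varepsilon\to0$ proves (a). ∎

## 4. Proof of Theorem 1(b)

As in [6, 7], we first remove vertices of low degree. We then show that each removed vertex has neighbours on only one side of the remaining graph.

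It suffices to prove (b) with a fixed constant when $n\to\infty$ and $\Delta=o(n^\alpha)$. Indeed, it then holds whenever $n\ge n_0$ and $\Delta\le\varepsilon_0n^\alpha$, for some $n_0$ and $\varepsilon_0>0$. In the other cases we enlarge the constant and take $W=V(G)$.

Put $\delta=\rho/8$. Repeatedly delete a vertex whose current degree is less than $\delta n^a$. Let $W$ be the set of deleted vertices, let $w=|W|$, and let $G'=G-W$. Since
$$\rho\Big(\frac{n-w}2\Big)^\alpha\le\rho\Big(\frac n2\Big)^\alpha\Big(1-\frac wn\Big)\le\rho\Big(\frac n2\Big)^\alpha-2\delta wn^a,$$
we have
$$e(G')\ge\rho\Big(\frac{n-w}2\Big)^\alpha+\delta wn^a-\Delta.\tag{4}$$
Part (a) now gives $w=o(n)$.

Let $H$ be a maximum cut of $G'$, with sides $X$ and $Y$. Its minimum degree is at least $\delta n^a/2$, and $e(H)\ge(\rho-o(1))(n/2)^\alpha$ by (a). The function $x(1-x)^a$ is strictly increasing on $[0,1/2]$, so (U) gives $|X|,|Y|=n/2+o(n)$.

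**Claim 1.** For each fixed $\sigma>0$, any sets $S\subseteq X$ and $T\subseteq Y$ of size at least $\sigma n$ are joined by an edge.

*Proof.* We may assume that $\sigma<1/5$ and $|S|=|T|=\lceil\sigma n\rceil$. If there is no such edge, then (U) gives
$$e(H)=e(X\setminus S,Y)+e(S,Y\setminus T)\le\rho\Big((\tfrac12-\sigma)2^{-a}+\sigma(\tfrac12-\sigma)^a+o(1)\Big)n^\alpha.$$
The constant in the brackets is less than $2^{-\alpha}$, a contradiction. ∎

**Claim 2.** Let $u,v$ be distinct vertices of $H$. Put $L=k-1$ if they lie on the same side, and $L=k-2$ otherwise. Then $H$ contains a $u$–$v$ path of length $L$.

*Proof.* Partition $V(H)\setminus\{u,v\}$ randomly into $Z_1,\dots,Z_{L-1}$. By Chernoff's inequality, we can arrange that every vertex of $H$ has at least $\delta n^a/(4k)$ neighbours in $H$ in each part. Define
$$S_0=\{u\},\qquad S_i=N_H(S_{i-1})\cap Z_i\quad(1\le i\le\ell),$$
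$$T_0=\{v\},\qquad T_i=N_H(T_{i-1})\cap Z_{L-i}\quad(1\le i\le L-1-\ell).$$
Since $L\ge2\ell+1$, both $S_\ell$ and $T_{L-1-\ell}$ have linear size by (3). They lie on opposite sides, so Claim 1 gives an edge between them. Tracing back from this edge gives a $u$–$v$ walk of length $L$. Its internal vertices lie in distinct sets $Z_i$, so it is a path. ∎

By Claim 2, an edge inside $X$ or $Y$ would create a $C_k$. Hence $G'=H$, and (U) gives $e(G')\le\rho((n-w)/2)^\alpha+\kappa n^\beta$. Comparing this with (4) yields
$$w\le\frac{(1+\kappa)\Delta}{\delta n^a}.$$

Again by Claim 2, no vertex of $W$ has neighbours in both $X$ and $Y$. Add each vertex of $W$ to one of the sets $X,Y$ in which it has no neighbour. Every edge that does not cross the resulting partition has both ends in $W$. By (1), there are at most $\kappa_1w^\alpha$ such edges. ∎

## 5. Proof of Theorem 3

In this section $\beta>1$ and $\lambda=(1-a)/2$. We take regular random-like bipartite graphs at well-spaced orders and add a small non-bipartite component to each.

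**Lemma 9.** Fix $\theta>0$, and let $p=\Theta(N^{a-1})$. Keep each edge of $K_N$ or $K_{N,N}$ independently with probability $p$. With high probability, all disjoint sets $S,T$ (on opposite sides, in the bipartite case) satisfy
$$\big|e(S,T)-p|S||T|\big|\le\theta p|S||T|+O(t^\beta),\qquad t=\max\{|S|,|T|\}.\tag{5}$$

*Proof.* For each $t$ there are at most $(2N+1)^{2t}$ pairs $S,T$. If $t\ge N^\lambda$, Chernoff's inequality bounds the failure probability for each pair by $2e^{-\Omega(t^\beta)}\le N^{-4t}$.

If $t<N^\lambda$, then $p|S||T|\le t$. For a large constant $K$, the probability that $e(S,T)\ge Kt$ is at most $(ept/K)^{Kt}\le N^{-4t}$. A union bound finishes the proof. ∎

**Lemma 10.** For every large $N$ there is an $\lfloor N^a\rfloor$-regular bipartite graph $H_N$, with sides of size $N$, in which all disjoint sets $S,T$ of size at most $t$ satisfy
$$e(S,T)\le|S|t^a\min\{1,(t/N)^\lambda\}+O(t^\beta).$$

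*Proof.* Let the sides be $X$ and $Y$. Put $d=\lfloor N^a\rfloor$, $p=d/N$, $\eta=2^\lambda-1$ and $\theta=\eta/4$. Independently colour each pair in $X\times Y$ red with probability $(1-\theta)p$, blue with probability $3\theta p$, and neither otherwise. With high probability, both colour classes satisfy Lemma 9 for their own densities, and all red and blue degrees are asymptotic to their expectations.

Let $f(v)$ be $d$ minus the red degree of $v$, and let $f(S)=\sum_{v\in S}f(v)$. Then $f(v)=(1+o(1))\theta d$ and $f(X)=f(Y)$. By the max-flow min-cut theorem, there is a blue subgraph with degrees $f$ provided that
$$e_{\rm blue}(S,T)\ge f(S)-f(Y\setminus T)\qquad\text{for all }S\subseteq X,\ T\subseteq Y.$$

The right side also equals $f(T)-f(X\setminus S)$, so by symmetry we may assume that $|S|\le|T|$. We may also assume that the right side is positive. Then $|Y\setminus T|\le(1+o(1))|S|$, and hence $|Y\setminus T|\le(1/2+o(1))N$. Subtracting $e_{\rm blue}(S,Y\setminus T)$ from the sum of the blue degrees in $S$ gives
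$$e_{\rm blue}(S,T)\ge3\theta d|S|\Big(1-\frac{1+\theta}2-o(1)\Big)-O(|S|^\beta)\ge f(S).$$
Here we used $\theta<1/4$ and $N^{\beta-1}=o(d)$.

Let $H_N$ be the union of this blue subgraph and the red graph. It is $d$-regular. It contains all red edges and only coloured edges, so it satisfies (5) with $\eta$ in place of $\theta$.

Take $S\subseteq X$ and $T\subseteq Y$ of size at most $t$, and put $\tau=|T|/N$. We claim that
$$e(S,T)\le d|S|\tau^{1-\lambda}+O(t^\beta).\tag{6}$$
For $\tau\le1/2$ this follows from $(1+\eta)\tau\le\tau^{1-\lambda}$. For $\tau>1/2$, regularity gives
$$e(S,T)=d|S|-e(S,Y\setminus T)\le d|S|\big(1-(1-\eta)(1-\tau)\big)+O(t^\beta).$$
The linear function in brackets agrees with the concave function $\tau^{1-\lambda}$ at $1/2$ and at $1$. This proves (6).

Finally, $d\tau^{1-\lambda}\le|T|^a\tau^\lambda\le t^a\min\{1,(t/N)^\lambda\}$. For general $S$ and $T$, add the bounds for $(S\cap X,T\cap Y)$ and $(S\cap Y,T\cap X)$. ∎

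**The family.** Let $A$ be a constant to be chosen, let $N_1$ be large, and put
$$N_{j+1}=N_j+\lceil AN_j^\gamma\rceil,\qquad m_j=\lfloor N_j^\gamma\rfloor.$$
Let $(g_j)$ be a sequence of odd integers at least $3$ that takes each such value infinitely often.

Take a graph on $m_j$ vertices satisfying (5) with $p=m_j^{a-1}/4$ and $\theta=1/2$. Split its vertices as evenly as possible into $g_j$ cyclically ordered parts. Let $Q_j$ consist of the edges between consecutive parts. Then $e(Q_j)=O(m_j^\alpha)$, and $Q_j$ has no odd cycle shorter than $g_j$.

In any two-colouring of $V(Q_j)$, two consecutive parts have the same majority colour. So by (5), if $g_j=g$ is fixed and $j$ is large, then every bipartite subgraph of $Q_j$ omits $\Omega_g(m_j^\alpha)$ edges.

Let $G_j$ be the disjoint union of $H_{N_j}$ and $Q_j$. By Lemma 10 and (5), all disjoint sets $S,T\subseteq V(G_j)$ of size at most $t$ satisfy
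$$e(S,T)\le|S|t^a\max\big\{\tfrac12,\ \min\{1,(t/N_j)^\lambda\}\big\}+\kappa_2t^\beta,\tag{7}$$
where $\kappa_2$ does not depend on $A$ or $j$.

Let $\mathcal F$ consist of all bipartite graphs without isolated vertices that are contained in no $G_j$. Every $G_j$ is $\mathcal F$-free. A bipartite graph is $\mathcal F$-free exactly when, apart from its isolated vertices, it is contained in some $G_j$.

**Smoothness.** By (7), the bound (U) holds with $\rho=1$. For the lower bound, let $m\le n$ with $n\geq N_1$, and choose $j$ with $N_j\le n<N_{j+1}$. Then $N_j=n-O(n^\gamma)$. Keeping $\min\{m,N_j\}$ vertices on one side of $H_{N_j}$ gives
$$z(m,n,\mathcal F)\ge\min\{m,N_j\}\lfloor N_j^a\rfloor\ge mn^a-O(n^\beta).$$

**The gap.** Fix $k$, and take a large $j$ with $g_j=k+2$. Put $N=N_j$ and $n=2N+m_j$. The graph $G_j$ has $n$ vertices and is $\mathcal F\cup\mathcal C_k$-free.

Let $B$ be a bipartite $\mathcal F$-free graph with parts of sizes $s\le t$, where $s+t=n$. Apart from isolated vertices, $B$ is contained in some $G_i$.

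* If $i=j$, then $e(B)\le e(G_j)-\Omega_k(m_j^\alpha)$.
* If $i<j$, then $e(B)\le N_{j-1}^\alpha+O(m_j^\alpha)=N^\alpha-\Omega(N^\beta)$, since $\alpha\gamma<\beta$.
* If $i>j$, use (7) and the inequality $st^y\le(n/2)^{1+y}$, valid for $0\le y\le1$. They give
$$e(B)\le\Big(\frac n2\Big)^\alpha\max\Big\{\frac12,\Big(\frac n{2N_{j+1}}\Big)^\lambda\Big\}+\kappa_2n^\beta\le N^\alpha+\big(2-\lambda A+9\kappa_2+o(1)\big)N^\beta.$$
We choose $A=(9\kappa_2+4)/\lambda$, so this is at most $N^\alpha-N^\beta$.

In the last two cases $e(B)\le N^\alpha-N\le e(H_N)=e(G_j)-e(Q_j)$. So in every case $e(B)\le e(G_j)-\Omega_k(m_j^\alpha)$. Since $m_j=\Theta(n^\gamma)$, the theorem follows. ∎

## 6. Proof of Theorem 4

A *brick* is a copy of $K_{3,3}$ with one edge removed. Its two vertices of degree two are its *ends*; they lie on opposite sides of its bipartition. A *chain* is a sequence of disjoint bricks, together with an edge from the second end of each brick to the first end of the next.

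Let $M$ consist of infinitely many disjoint one-way infinite chains, together with a vertex $o$ joined to the initial end of each chain. We use three properties of $M$.

* Every vertex other than $o$ has degree three.
* The only bricks in $M-o$ are the given ones, since a brick is 2-connected and the connecting edges are bridges of $M-o$.
* Exactly two edges of $M$ leave each of these bricks, one at each end.

**Let $\mathcal F$ be the family of bipartite graphs on at most $200$ vertices that are not subgraphs of $M$.**

### The lower bound

Given $k$, let $L=\max\{k,201\}$. Take $\lfloor(n-1)/(6L)\rfloor$ disjoint chains of $L$ bricks each. Join one new vertex to both free ends of every chain, and add isolated vertices to reach $n$ vertices.

Any set of at most $200$ vertices misses a whole brick in each chain, so it induces a subgraph of $M$. Hence the graph is $\mathcal F$-free. Every odd cycle passes through the new vertex and traverses a whole chain, so it has length at least $4L+1>k$. Each chain contributes $9L+1$ edges. Therefore
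$$\mathrm{ex}(n,\mathcal F\cup\mathcal C_k)\ge\Big(\frac32+\frac1{6L}\Big)n-O(L).\tag{8}$$

### The upper bound

We prove by induction on $n$ that every bipartite $\mathcal F$-free graph $G$ on $n$ vertices has at most $3n/2$ edges. It suffices to find a nonempty set $U$ of vertices that meets at most $3|U|/2$ edges.

If $G$ has maximum degree at most three, take $U=V(G)$. Otherwise let $h$ be a vertex of degree at least four. Every subgraph of $G$ on at most $200$ vertices embeds in $M$, so all other vertices have degree at most three.

**Claim.** Let $ux$ be an edge with $x\ne h$. Suppose that either $u=h$ and $Q=\emptyset$, or $u$ is an end of a brick in $G-h$ whose vertex set $Q$ does not contain $x$. Then there is a connected vertex set $D\ni x$, disjoint from $Q\cup\{h\}$, such that one of the following holds.

1. At most $3|D|/2$ edges meet $D$.
2. $G[D]$ is a brick with end $x$, and exactly two edges leave $D$, namely $ux$ and an edge at the other end.

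*Proof.* Let $K$ be the subgraph induced by $h$, four neighbours of $h$, and all vertices within distance six of $x$ in $G-h$. It contains $Q$ and has at most $5+190$ vertices. So there is an embedding $\varphi:K\to M$, and necessarily $\varphi(h)=o$.

By the listed properties of $M$, the edge $\varphi(ux)$ enters a brick $B$ of $M-o$ at its end $\varphi(x)$, and $B$ is disjoint from $\varphi(Q)$. Let $D$ be the vertex set of the component of $x$ in $K[\varphi^{-1}(V(B))]$. Since $D$ is connected and $|D|\le6$, every edge of $G$ meeting $D$ lies in $K$.

Consider the edges meeting $D$ other than $ux$. Each maps either to an edge of $B$ inside $\varphi(D)$, or to the edge leaving $B$ at its other end. Regard this last edge as the missing edge of $B$. Then these edges correspond to the edges of a subgraph of $K_{3,3}$ on $|D|$ vertices.

If this subgraph is all of $K_{3,3}$, then alternative 2 holds. Otherwise, for $|D|=1,\dots,6$, it has at most $0,1,2,4,6,8$ edges respectively. In each case this is at most $3|D|/2-1$. Adding the edge $ux$ gives alternative 1. ∎

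Apply the claim to any edge $hx_1$, obtaining a set $D_1$. Whenever $D_i$ satisfies alternative 2, let $w_i$ be its other end and let $w_ix_{i+1}$ be the edge leaving it there. By induction, $w_i$ lies on the same side of $G$ as $h$, so $x_{i+1}\ne h$. We can therefore apply the claim to $w_ix_{i+1}$ with $Q=D_i$, obtaining $D_{i+1}$.

These sets are pairwise disjoint. Indeed, inductively, the only edges leaving $D_1\cup\dots\cup D_i$ are $hx_1$ and $w_ix_{i+1}$. The set $D_{i+1}$ is connected, contains $x_{i+1}$, and avoids $h$ and $w_i$, so it misses this union.

Since $G$ is finite, the process ends with a set $D_j$ satisfying alternative 1. Charge to each earlier $D_i$ its eight internal edges and its entering edge, a total of $9=3|D_i|/2$. Every other edge meeting $U=D_1\cup\dots\cup D_j$ meets $D_j$. So at most $3|U|/2$ edges meet $U$, which completes the induction.

Thus $z(n,\mathcal F)\le3n/2$. Together with (8), this gives
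$$\liminf_{n\to\infty}\frac{\mathrm{ex}(n,\mathcal F\cup\mathcal C_k)}{z(n,\mathcal F)}\ge1+\frac1{9\max\{k,201\}}>1.\qquad∎$$
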